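\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}
\title{Exactly-solvable operators and their integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a symmetric differential operator of any order in $d$ variables,
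with non-degenerate symbol, which is triangular in the basis of monomials
$x^n$ with eigenvalues $\lambda(n)$. It is proved that $T$ commutes with
exactly $d+r$ independent differential operators, where $r$ is the rank of
the lattice of periods of $\lambda$. If $r=0$ or $d=2$, then $T$ is completely
integrable. If $\lambda$ depends on a single quantum number, then $T$ has the
maximal number $2d-1$ of integrals. For second-order operators with a
non-degenerate quadratic spectrum there is always a hidden Weyl group: the
integrals form a subring of its invariants containing a non-zero ideal. No
group, root system or Lax pair is assumed, and the metric need not be flat.
\end{abstract}
\maketitle

In 1929 Bochner \cite{B} found the second-order ordinary differential operators
with a polynomial eigenfunction of every degree. Turbiner \cite{T} extended the
question to any order and any number of variables, and split it in two: which
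operators preserve spaces of polynomials, and which of these are symmetric?
He answered the first part in terms of hidden Lie algebras. The second part is
the one that selects quantum Hamiltonians. In one variable it is the
Bochner--Krall problem, recently solved in \cite{CS}, and for second-order
operators on bounded plane domains there is a list \cite{BOZ}. In general one
asks what structure is forced by symmetry. Conjecture 2 of \cite{T} proposed
separation of variables in the flat plane, but the three-body Sutherland model
is a counterexample \cite{Mi}. We show that symmetry forces the existence of
integrals, in every dimension and order.

Let $\cP=\C[x_1,\dots,x_d]$, let $\cD$ be the algebra of differential operators
with polynomial coefficients, and let $\sigma(D)\in\C[x,p]$ be the principal
symbol of $D\in\cD$. Fix positive integers $w_1,\dots,w_d$. The \emph{degree} of
$k\in\Z^d$ is $|k|=\sum w_ik_i$, and $\cP_N$ is the span of the monomials $x^n$,
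$n\in\N^d$, with $|n|\le N$.

\begin{definition}
An operator $T\in\cD$ is \emph{exactly-solvable} if
\begin{equation}\label{tri}
 Tx^n-\lambda(n)x^n\in\cP_{|n|-1}\qquad\text{for all }n\in\N^d
\end{equation}
with some numbers $\lambda(n)$. It is \emph{symmetric} if it is symmetric for a
positive definite Hermitian product $\langle\ ,\ \rangle$ on $\cP$ in which the
adjoint of each $x_i$ is multiplication by a polynomial. It is
\emph{non-degenerate} if the $d$ derivatives $\partial\sigma(T)/\partial p_i$ are
linearly independent over $\C(x)$.
\end{definition}

Condition \eqref{tri} holds, with suitable weights, whenever $T$ is triangular
in some monomial ordering. It is stronger than preservation of the flag
$(\cP_N)$: it describes the operators with blocks of size one, called truly
exactly-solvable in \cite[Section 4.1]{T}. The main source of examples is a
self-adjoint Schr\"odinger operator $H=-\Delta_g+V$ which, in some
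coordinates, has square-integrable eigenfunctions
$\Psi_0\cdot(x^n+\text{lower terms})$ for all $n$. Then
$T=\Psi_0^{-1}H\Psi_0$ has all three properties.

An \emph{integral} is an element of $\cD$ commuting with $T$. Operators are
\emph{independent} if their principal symbols are algebraically independent,
and $T$ is \emph{completely integrable} if it has $d$ independent commuting
integrals. The function $\lambda$ is a polynomial, and we put
\[
 \Lambda=\{k\in\Z^d:\ \lambda(n+k)=\lambda(n)\text{ for all }n\},\qquad
 r=\operatorname{rank}\Lambda .
\]
The main result is that a symmetric non-degenerate exactly-solvable operator
has exactly $d+r$ independent integrals, and that they commute if $r=0$.

Integrals were previously constructed family by family. This was done for the
Calogero--Sutherland models \cite{OP,HO,H}, whose algebraic form is given in
\cite{RT}. Additional integrals were found for the Calogero model and its angular
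part \cite{Ku,FLP}, for the Tremblay--Turbiner--Winternitz model \cite{KKM}, and
for the Krall--Sheffer operators in the plane \cite{HVYZ}. These proofs use a
root system, a Lax pair, separated variables or explicit formulas. The opposite
implication, from maximal superintegrability to exact solvability, is the
subject of the conjecture of \cite{TTW}; see \cite{TLW}. We know of no earlier
general result in the direction considered here.

The paper is arranged as follows. Section 1 diagonalizes $T$ by a formal series.
In Section 2 symmetry is used to show that the coordinates oscillate with
finitely many frequencies. Section 3 turns the frequencies into integrals.
Section 4 treats second-order operators and constructs the Weyl group. Examples
and the limits of the results are discussed in Section 5.

\section{Exactly-solvable operators in several variables}

In Sections 1--4 the operator $T$ is exactly-solvable, symmetric and
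non-degenerate. Put $\theta_i=x_i\partial_i$. Then
\begin{equation}\label{weyl}
 \cD=\bigoplus_{k\in\Z^d}x^kb_k(\theta)\,\C[\theta],\qquad
 b_k=\prod_{i:\,k_i<0}\theta_i(\theta_i-1)\cdots(\theta_i+k_i+1),
\end{equation}
and \eqref{tri} means that
\[
 T=\lambda(\theta)+\sum_{k\in\Sigma}x^kt_k(\theta),
\]
where $\Sigma$ is a finite set of vectors of negative degree. The algebra $\cD$ is
a left and right Noetherian domain. It therefore has a skew field of fractions
$\cQ$, and any finite subset of $\cQ$ lies in $P^{-1}\cD$ for some non-zero
$P\in\cD$ \cite[Chapters 1, 2]{MR}.

We order $\Z^d$ first by degree and then lexicographically. A property holds for
\emph{generic} $n\in\N^d$ if it holds outside the zeros of a non-zero polynomial.
The number of exceptions with $|n|\le N$ is then $O(N^{d-1})$, whereas
$\dim\cP_N$ grows like $N^d$.

Since $T$ is symmetric and preserves each $\cP_N$, the space $\cP$ is the
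orthogonal sum of its eigenspaces. Let $\Pi_E$ be the projection on the
eigenspace with eigenvalue $E$. It preserves every $T$-invariant subspace. On
$\cP_N/\cP_{N-1}$ it keeps the monomials with $\lambda(n)=E$ and kills the others.
Hence the polynomials
\[
 u_n=\Pi_{\lambda(n)}x^n\in x^n+\cP_{|n|-1}
\]
form a basis of eigenfunctions. Let $u_n^\vee$ be the coordinate functionals of
this basis.

\begin{lemma}\label{local}
For $D\in\cD$ and $b\ge0$ there is a finite set $S\subset\Z^d$ with the following
property. For every $n$, modulo $\cP_{|n|-b-1}$, the polynomial $Du_n$ is a
combination of the $x^{n+k}$, $k\in S$, and also a combination of the $u_{n+k}$,
$k\in S$.
\end{lemma}

\begin{proof}
Let $\Sigma^*$ be the monoid generated by $\Sigma$. If $J\subset\Z^d$ and
$J+\Sigma^*\subset J$, the span of the $x^m$, $m\in J\cap\N^d$, is $T$-invariant,
so the $u_m$ with the same indices form a basis of it. Apply this to
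$J=n+\Sigma^*$ and to $J=n+\Sigma_D+\Sigma^*$, where $\Sigma_D$ is the set of
exponents of $D$ in \eqref{weyl}. Only finitely many elements of
$\Sigma_D+\Sigma^*$ have degree at least $-b$.
\end{proof}

\begin{lemma}\label{kernel}
If $0\ne P\in\cD$, then $\dim(\ker P\cap\cP_N)=O(N^{d-1})$.
\end{lemma}

\begin{proof}
Let $x^ka(\theta)$ be the term of $P$ with the greatest $k$. If $Pf=0$ and $x^n$ is
the leading monomial of $f$, then $a(n)=0$.
\end{proof}

Let $\cB\subset\cD$ be the algebra of operators $D$ which have an adjoint
$D^*\in\cD$. It contains $T$ and all polynomials.

\begin{lemma}\label{large}
There is a polynomial $h\ne0$ such that $h^jD\in\cB$ for every $D\in\cD$ of order
at most $j$. Consequently, every non-zero left ideal of $\cD$ contains a non-zero
element of $\cB$, and every element of $\cQ$ has the form $D^{-1}D'$ with
$D,D'\in\cB$.
\end{lemma}

\begin{proof}
Let $T$ have order $\nu$. Commuting $T$ with $\nu-1$ coordinates, we get operators
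of order at most one in $\cB$, whose first-order parts are given by the linear
forms $\partial_p^\alpha\sigma(T)$, $\sum\alpha_i=\nu-1$. A common zero
$c\in\C(x)^d$ of these forms satisfies $\sum c_i\,\partial\sigma(T)/\partial p_i=0$,
so $c=0$. By Cramer's rule, $h\partial_i\in\cB$ for all $i$ and some $h\ne0$. The
identity
\[
 (h\partial_i)(h^j\partial^\alpha)=h^{j+1}\partial_i\partial^\alpha
 +j\frac{\partial h}{\partial x_i}h^j\partial^\alpha
\]
gives the assertion by induction.
\end{proof}

Let $\cS$ be the set of series $\sum_kx^ka_k(\theta)$ with $a_k\in\C(\theta)$, such
that every non-empty subset of the support has a greatest element. With the rule
$a(\theta)x^k=x^ka(\theta+k)$ it is a skew field, by the Malcev--Neumann theorem
\cite[Section 14]{L}. It contains $\cD$, and hence $\cQ$. The series with only
finitely many terms above each given degree form a subring $\cS^f$. Put
\[
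 \omega_k(\theta)=\lambda(\theta+k)-\lambda(\theta),\qquad\text{so that}\quad
 [\lambda(\theta),x^ka(\theta)]=x^ka(\theta)\omega_k(\theta).
\]

\begin{lemma}\label{normal}
There is a series $K=1+K_1+K_2+\cdots$, where $K_j$ is a finite sum of terms of
degree $-j$, such that $T=K\lambda(\theta)K^{-1}$.
\end{lemma}

\begin{proof}
Suppose that $K'=1+\dots+K_{j-1}$ satisfies
\[
 TK'-K'\lambda(\theta)=\sum_{|k|=-j}x^ka_k(\theta)+\text{terms of lower degree}.
\]
For generic $n$ the expression $K'x^n$ is a polynomial, and
\[
 (T-\lambda(n))K'x^n\equiv\sum_{|k|=-j}a_k(n)x^{n+k}\pmod{\cP_{|n|-j-1}}.
\]
The projection $\Pi_{\lambda(n)}$ kills the left side. Therefore $a_k(n)=0$ for
$k\in\Lambda$ and generic $n$, which means that $a_k=0$ for $k\in\Lambda$. Take
$K_j=-\sum_{k\notin\Lambda}x^ka_k/\omega_k$.
\end{proof}

\noindent\emph{Comment 1.} This is the familiar normal form construction, which
for the Sutherland models gives the Harish-Chandra series \cite{HO}. It supplies
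formal integrals $Kz(\theta)K^{-1}$ at no cost. The whole difficulty is to find
integrals which are differential operators. Without symmetry there may be none
except polynomials in $T$ (see Section 5).

\section{Frequencies}

Fix $K$. Both $K$ and $K^{-1}$ lie in $\cS^f$. Put
\[
 y_i=Kx_iK^{-1},\qquad s_i=K\theta_iK^{-1},\qquad \delta D=[T,D].
\]
Then $T=\lambda(s)$, and every $D\in\cS$ has a unique expansion
$D=\sum y^ka_k(s)$, obtained by expanding $K^{-1}DK$ in $x$ and $\theta$.

\begin{definition}
For a coset $\kappa\in\Z^d/\Lambda$, the \emph{component} $D_\kappa$ is the part of
this expansion with $k\in\kappa$. The \emph{spectrum} $\Sp D$ is the set of
$\kappa$ with $D_\kappa\ne0$. The polynomials $\omega_\kappa(s)$,
$\kappa\in\Sp D$, are the \emph{frequencies} of $D$.
\end{definition}

Here $\omega_\kappa=\omega_k$ for any $k\in\kappa$. Distinct cosets give distinct
polynomials $\omega_\kappa$, and also distinct polynomials
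$\tilde\omega_\kappa=-\omega_{-\kappa}$. We have
\[
 \delta D_\kappa=D_\kappa\,\omega_\kappa(s)=\tilde\omega_\kappa(s)\,D_\kappa .
\]
Thus $\cS_0=\ker\delta$ consists of the series supported in $\Lambda$. Every
$\Lambda$-periodic polynomial in $s$, and in particular every frequency, is central
in $\cS_0$.

Consider the Hankel matrix $M_m(D)=(\delta^{i+j}D)_{0\le i,j<m}$. If $\Sp D$ is
contained in a set of $m$ cosets, then
\begin{equation}\label{hankel}
 M_m(D)=\tilde V\operatorname{diag}(D_\kappa)V,\qquad
 \tilde V=(\tilde\omega_\kappa^{\,i})_{i,\kappa},\quad
 V=(\omega_\kappa^{\,j})_{\kappa,j},
\end{equation}
where $\kappa$ runs over that set. The Vandermonde matrices $V$ and $\tilde V$ are
invertible over $\C(s)$. The next lemma is a version of Kronecker's criterion for
linear recurrences.

\begin{lemma}\label{kron}
If $D\in\cD$ and $\Sp D$ has at least $m$ elements, then $M_m(D)$ is invertible
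over $\cQ$.
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_m$ be the non-zero components with the $m$ greatest leading
exponents, and let $D'=D-\sum D_i$. Then
\[
 M_m(D)=\tilde V(\operatorname{diag}(D_i)+R)V,\qquad
 R=\tilde V^{-1}M_m(D')V^{-1}.
\]
All exponents in the entries of $R$ are smaller than the leading exponent of each
$D_i$. Let $\xi\in\cS^m$ be a non-zero column, and let $\xi_i$ have the greatest
leading exponent. The leading term of $D_i\xi_i$ cannot cancel against
$(R\xi)_i$. Hence $M_m(D)$ has zero kernel on $\cS^m$, and so on $\cQ^m$.
\end{proof}

\begin{theorem}\label{finite}
Every $D\in\cB$ has finite spectrum.
\end{theorem}

\begin{proof}
Let $\cH_j$ be the orthogonal complement of $\cP_{j-1}$ in $\cP_j$. The projections
$\pi_j$ on $\cH_j$ and $\pi_{\ge j}$ on $\bigoplus_{i\ge j}\cH_i$ commute with $T$.
Choose $b\ge0$ so that $D$ and $D^*$ raise the degree by at most $b$. Then $D\cH_j$
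is orthogonal to $\cP_{j-b-1}$, so $D\pi_j=\pi_{\ge j-b}D\pi_j$.

Write $\pi_j=\sum_{|n|\le j}u_n\otimes u_n^\vee\pi_j$ and use Lemma \ref{local}.
The projection $\pi_{\ge j-b}$ kills $Du_n$ if $|n|<j-2b$. It also kills the
remainders, which lie in $\cP_{|n|-b-1}$. Therefore
\[
 D\pi_j=\sum_{j-2b\le|n|\le j}\ \sum_{k\in S}
 c_{nk}\,(\pi_{\ge j-b}u_{n+k})\otimes(u_n^\vee\pi_j)
\]
with some numbers $c_{nk}$. Each summand $U$ has rank at most one and satisfies
$[T,U]=cU$, where $c=\lambda(n+k)-\lambda(n)$. So its Hankel matrix
$(c^{\alpha+\beta}U)_{0\le\alpha,\beta<m}$, as an operator on $\cP^m$, has rank at
most one. Summing over $j\le N$, we get for every $m$
\begin{equation}\label{upper}
 \operatorname{rank}\bigl(M_m(D)|_{\cP_N^m}\bigr)\le(2b+1)\,\#S\,\dim\cP_N .
\end{equation}

Suppose that $\Sp D$ has at least $m$ elements. By Lemma \ref{kron} there are a
matrix $G$ over $\cD$ and $0\ne P\in\cD$ with $GM_m(D)=P\cdot\mathrm{Id}$. By Lemma
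\ref{kernel}, the rank in \eqref{upper} is at least $m\dim\cP_N-O(N^{d-1})$.
Letting $N\to\infty$ gives $m\le(2b+1)\,\#S$.
\end{proof}

We also need to know that a positive operator has a non-zero time average.

\begin{lemma}\label{mean}
If $0\ne P\in\cB$, then $(P^*P)_0\ne0$.
\end{lemma}

\begin{proof}
Let $D=P^*P$ raise the degree by at most $b\ge0$, and suppose that $D_0=0$.
Dividing each term by its frequency, we get $D=\delta Y'$, where $Y'\in\cS^f$ has
degree at most $b$. Expand $Y'$ in $x$ and $\theta$, and let $Y$ be the finite sum
of its terms of non-negative degree. Then $D-[T,Y]$ is a finite sum of terms of
negative degree.

Let $u_n'$ be the part of $u_n$ of degree at least $|n|-b$. By Lemma \ref{local} it
involves only monomials $x^{n+k}$ with $k$ in a fixed finite set. So for generic
$n$ all these finite sums can be applied to $u_n'$, the sum $Y$ can be applied to
$Tu_n'$, and the results are polynomials. Since $u_n-u_n'$ and
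$(T-\lambda(n))u_n'$ lie in $\cP_{|n|-b-1}$, we obtain
$Du_n\equiv(T-\lambda(n))Yu_n'$ modulo $\cP_{|n|-1}$. Thus
\begin{equation}\label{drop}
 \Pi_{\lambda(n)}Du_n\in\cP_{|n|-1}\qquad\text{for generic }n .
\end{equation}

Let $\cH_j'\subset\cH_j$ be the common kernel of those $u_n^\vee$ with
$j-b\le|n|\le j$ for which \eqref{drop} fails. This subspace is $T$-invariant, so
it is spanned by eigenfunctions. Let $f\in\cH_j'$ have eigenvalue $E$. Every $u_n$
occurring in $f$ has $\lambda(n)=E$ and $|n|\le j$, and either satisfies
\eqref{drop} or has $|n|<j-b$. Hence $\Pi_EDf\in\cP_{j-1}$, and
\[
 \|Pf\|^2=\langle Df,f\rangle=\langle\Pi_EDf,f\rangle=0 .
\]
So $P$ kills $\bigoplus_{j\le N}\cH_j'$, which has codimension $O(N^{d-1})$ in
$\cP_N$. This contradicts Lemma \ref{kernel}.
\end{proof}

\section{Integrals}

Let $\cA=\cS_0\cap\cD$ be the algebra of integrals, and let $\cC=\cS_0\cap\cQ$,
which is a skew field. Let $\cR\subset\C[s]$ be the algebra generated by the
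frequencies of all elements of $\cB$, and put $\cZ=\cR\cap\cQ$. The algebra $\cZ$
is central in $\cC$.

\begin{definition}
A set $X\subset\cQ$ is \emph{bounded} if the right $\cD$-module generated by $X$ is
finitely generated.
\end{definition}

Subsets, linear spans, finite unions and left multiples $qX$, $q\in\cQ$, of bounded
sets are bounded. For a bounded set $X$ there is $0\ne P\in\cD$ with
$PX\subset\cD$. The following lemma takes the place of Fatou's lemma, by which the
minimal recurrence of a sequence of integers has integer coefficients.

\begin{lemma}\label{fatou}
(i) For $D\in\cB$, all symmetric polynomials in the frequencies of $D$ lie in $\cZ$.

(ii) The algebra $\cR$ is a finite $\cZ$-module, and $\cZ$ is bounded.
\end{lemma}

\begin{proof}
Let $D\ne0$ have $m$ frequencies, and put $M=M_m(D)$. Applying $\delta$ to the
entries in \eqref{hankel}, we get
\[
 M^{-1}\,\delta^jM=V^{-1}\operatorname{diag}(\omega_\kappa^{\,j})V .
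\]
The right side is a matrix over the commutative field $\C(s)$. Its trace is the
power sum $\tau_j=\sum_\kappa\omega_\kappa^{\,j}$. On the left side, $\delta^jM$ has
entries in $\cD$. So all $\tau_j$ lie in the right $\cD$-module generated by the
entries of $M^{-1}$. This proves (i), and shows that $\{\tau_j:j\ge0\}$ is bounded.

Next, if $X$ and $X'$ are bounded and commute elementwise, then $XX'$ is bounded.
Indeed, choose finitely many generators $q_a\in X$ and $q_b'\in X'$ of the two
modules. For $q\in X$ and $q'\in X'$,
\[
 qq'\in\sum_bqq_b'\cD=\sum_bq_b'q\cD\subset\sum_{a,b}q_b'q_a\cD .
\]
Symmetric polynomials in $m$ variables are spanned by products of $m$ power sums
$\tau_j$, $j\ge0$. Hence the ring $\cZ_D$ of symmetric polynomials in the
frequencies of $D$ is bounded.

All frequencies lie in a finite-dimensional space of polynomials, so $\cR$ is
generated by the frequencies of finitely many $D$. The ring $\cZ'$ generated by
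the corresponding $\cZ_D$ is bounded and Noetherian, and $\cR$ is a finite module
over it. Since $\cZ'\subset\cZ\subset\cR$, the ring $\cZ$ is a finite sum of sets
$z\cZ'$. This proves (ii).
\end{proof}

Averaging now removes the denominators.

\begin{lemma}\label{cond}
For any $c_1,\dots,c_l\in\cC$ there is a non-zero integral $F$ such that
$F\cZ\subset\cA$ and $Fc_i\in\cA$ for all $i$.
\end{lemma}

\begin{proof}
The set $X=\cZ+\sum c_i\cZ$ is bounded. So $\cN=\{P\in\cD:PX\subset\cD\}$ is a
non-zero left ideal. It is stable under $\delta$, because $\delta X=0$. It is
stable under right multiplication by $\cZ$, because $\cZ\subset X$ and
$\cZ X\subset X$. By Lemma \ref{large} choose $0\ne P\in\cN\cap\cB$, and put
$D=P^*P\in\cN\cap\cB$. By Lemma \ref{mean}, $0\in\Sp D$. Let
\[
 \chi(t)=\prod_{0\ne\kappa\in\Sp D}(t-\omega_\kappa)=\sum_j\chi_jt^j .
\]
By Lemma \ref{fatou}(i) the coefficients of $t\chi(t)$ lie in $\cZ$. Therefore
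\[
 F=\sum_j(\delta^jD)\chi_j=\sum_\kappa D_\kappa\,\chi(\omega_\kappa)=D_0\,\chi(0)
\]
belongs to $\cN$. It is non-zero and commutes with $T$.
\end{proof}

\noindent\emph{Comment 2.} Let $D\in\cB$ have $m$ frequencies, and multiply the
coefficients of $\prod_{\kappa\in\Sp D}(t-\omega_\kappa)$ by $F$. This gives
commuting integrals $A_0,\dots,A_m$ with $A_m\ne0$ and $\sum(\delta^jD)A_j=0$.
Such closure relations were found by Odake and Sasaki in one dimension and, from
the Lax pair, for the Calogero models; see \cite{OS}.

\smallskip
It remains to count the integrals. Let $\tilde\cC\subset\cS_0$ be the ring
generated by $\cC$ and $\cR$. Since $\cR$ commutes with $\cC$, Lemma
\ref{fatou}(ii) shows that $\tilde\cC$ has finite dimension as a left vector space
over $\cC$. Having no zero divisors, it is a skew field.

\begin{lemma}\label{ratio}
If $D,D'\in\cB$ and $\kappa\in\Sp D$, then $D_\kappa^{-1}D'_\kappa\in\tilde\cC$.
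\end{lemma}

\begin{proof}
Choose a number $t$ such that $E=D+tD'$ has spectrum $\Sp D\cup\Sp D'$, and let
$m$ be the size of this set. By \eqref{hankel},
\[
 M_m(E)^{-1}M_m(D)=V^{-1}\operatorname{diag}(E_\kappa^{-1}D_\kappa)V .
\]
The entries on the left lie in $\cQ$, and those on the right are killed by
$\delta$. So they lie in $\cC$. Since $V$ has entries in $\cR$, we get
$E_\kappa^{-1}D_\kappa\in\tilde\cC$. In the same way
$E_\kappa^{-1}D'_\kappa\in\tilde\cC$, and we take the quotient.
\end{proof}

The exponent of a rational function $a(\theta)$ will mean the lexicographically
leading exponent of its numerator minus that of its denominator. For a series with
leading term $x^ka(\theta)$, put $v=(k,\text{exponent of }a)\in\Z^{2d}$, and compare
such pairs by their first components first. Then $v$ is a valuation on $\cS$: it is
additive on products, and terms with different values cannot cancel. Conjugation
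does not change $v$, so it can also be read from the expansion in $y$ and $s$.

\begin{lemma}\label{count}
The maximal number of independent elements of $\cA$ equals the rank of the group
generated by $v(\cA\setminus0)$.
\end{lemma}

\begin{proof}
This is the usual growth argument. Call a translation-invariant total order on the
exponents $(\alpha,\beta)\in\Z^{2d}$ of $x^\alpha\partial^\beta$ admissible if
$x_i\partial_i\succ1$ for all $i$. Leading exponents are then additive on products.
Suppose that $A_1,\dots,A_m\in\cA$ are independent, or that their leading exponents
in one admissible order are linearly independent. In either case the products
$A_1^{j_1}\cdots A_m^{j_m}$ are linearly independent. Those with $\sum j_i\le j$
span a space of dimension at least $j^m/m!$. In any admissible order its elements
have that many distinct leading exponents, all in a ball of radius $O(j)$. So the
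leading exponents of $\cA$ generate a group of rank at least $m$.

This rank is therefore the same for all admissible orders, and is not less than
the number of independent elements. The opposite inequality follows from an order
which compares $\sum\beta_i$ first, since linearly independent leading exponents
then give algebraically independent symbols. Finally, $v$ on $\cD$ is the leading
exponent in an admissible order, written in the coordinates $(\alpha-\beta,\beta)$.
\end{proof}

\begin{main}
Let $T$ be a symmetric non-degenerate exactly-solvable operator of any order in
$d$ variables, and let $r$ be the rank of the lattice $\Lambda$ of periods of its
spectrum $\lambda(n)$.

(i) The maximal number of independent integrals of $T$ is $d+r$.

(ii) If $r=0$, all integrals commute, and $T$ is completely integrable.

(iii) If $|k|=0$ for all $k\in\Lambda$, the field generated by the symbols of the
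integrals contains $d-r$ algebraically independent functions which
Poisson-commute with the whole field. Thus the symbols form a complete system of
first integrals of $\sigma(T)$ in the sense of non-commutative integrability
\cite{MF}.
\end{main}

\begin{proof}
(i) Since $\tilde\cC\subset\cS_0$, we have
$v(\tilde\cC^\times)\subset\Lambda\times\Z^d$. Conversely, let $k\in\Lambda$ and
$a\in\Z^d$. By Lemma \ref{large}, $x^k\theta^a=D^{-1}D'$ with $D,D'\in\cB$. The
leading exponents of $D$ and $D'$ differ by $k$, so they lie in one coset
$\kappa$. Then
\[
 v(D_\kappa^{-1}D'_\kappa)=v(D')-v(D)=(k,a).
\]
By Lemma \ref{ratio}, $v(\tilde\cC^\times)=\Lambda\times\Z^d$.

Elements whose values are distinct modulo $v(\cC^\times)$ are linearly independent
over $\cC$. So $v(\cC^\times)$ has finite index in $\Lambda\times\Z^d$, and its
rank is $d+r$. By Lemma \ref{cond} it is generated by $v(\cA\setminus0)$. Now
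apply Lemma \ref{count}.

(ii) If $r=0$, then $\cA\subset\cS_0=\C(s)$.

(iii) Write $\theta_i=D^{-1}D'$ with $D,D'\in\cB$, and let $\kappa$ be the coset of
the leading exponent of $D$. All elements of $\kappa$ have the same degree, and
conjugation by $K$ does not change the part of highest degree. Hence
$D'_\kappa=D_\kappa s_i$, and $s_i\in\tilde\cC$.

There are $e=d-r$ independent linear forms in $s$ which are $\Lambda$-periodic.
Each lies in $\tilde\cC$ and commutes with $\cC$. Its monic equation of least
degree over $\cC$ is unique, so the coefficients of this equation are fixed under
conjugation by $\cC^\times$. Thus these forms are algebraic over the centre of
$\cC$, and the centre contains algebraically independent elements $z_1,\dots,z_e$.

Choose $F$ for them by Lemma \ref{cond}. The integrals $F^jf(z)$, where $f$ is a
polynomial of degree at most $j$, form a space of dimension at least $j^e/e!$.
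This space is spanned by products of $j$ factors $F$ or $Fz_i$. Use the admissible
order which compares $\sum\beta_i$ first. An affine subspace of dimension $e-1$
contains $O(j^{e-1})$ lattice points in a ball of radius $O(j)$. So for large $j$
the space contains $G_0,\dots,G_e$ with affinely independent leading exponents.
The functions $\sigma(G_i)/\sigma(G_0)$, $1\le i\le e$, are then algebraically
independent. Since $G_0^{-1}G_i$ is central in $\cC$, every $A\in\cA$ satisfies
$[A,G_i]G_0=[A,G_0]G_i$. Passing to symbols gives
$\{\sigma(A),\sigma(G_i)/\sigma(G_0)\}=0$.
\end{proof}

\begin{corollary}
For $d=2$ the operator $T$ is completely integrable. For any $d$, it has $2d-1$
independent integrals if and only if $\lambda$ is a polynomial in one linear form
with integer coefficients.
\end{corollary}

\begin{proof}
For $d=2$, take $T$ and an integral independent of it. For the second assertion,
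note that $\lambda$ is not constant, because $T$ is diagonalizable and not scalar.
So the stated condition means that $r=d-1$.
\end{proof}

\section{Second-order operators}

Let now $T$ have second order, and suppose that
\begin{equation}\label{quad}
 \lambda(n)=(n+\rho,n+\rho)+\text{const},
\end{equation}
where $(\ ,\ )$ is a non-degenerate symmetric bilinear form, not necessarily
definite. Then $\Lambda=0$, $\cS_0=\C(s)$, and
\[
 \omega_k(s)=2(s+\rho,k)+(k,k).
\]
For a polynomial $z$ write
\[
 z(s)=Kz(\theta)K^{-1}=\sum_kx^kz_{[k]}(\theta).
\]
Here $z_{[0]}=z$, and all other terms have negative degree. Multiplying out the
series, we see that
\begin{equation}\label{coef}
 z_{[k]}(\theta)=\sum_{a\in S_k}c_{ka}(\theta)\,z(\theta+a),
\end{equation}
where the finite set $S_k\subset\Z^d$ and the rational functions $c_{ka}$ do not
depend on $z$. Below, $\deg$ of a rational function is the ordinary degree of its
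numerator minus that of its denominator.

\begin{lemma}\label{order}
For all $k$ we have $\deg z_{[k]}\le\deg z$.
\end{lemma}

\begin{proof}
The coefficient of $x^k$ in the equation $[T,z(s)]=0$ gives
\[
 \omega_kz_{[k]}=\sum_{l\in\Sigma}
 \bigl(z_{[k-l]}(\theta+l)\,t_l(\theta)-t_l(\theta+k-l)\,z_{[k-l]}(\theta)\bigr).
\]
We have $\deg t_l\le2$, and the highest terms cancel in each bracket. Since
$\deg\omega_k=1$ for $k\ne0$, the lemma follows by induction on $-|k|$.
\end{proof}

A linear map $\gamma$ will act on $s$ by $\gamma\cdot s=\gamma(s+\rho)-\rho$.

\begin{theorem}\label{weylgroup}
Let $T$ be a symmetric non-degenerate exactly-solvable operator of second order
with spectrum \eqref{quad}. There are a finite group $W\subset GL_d(\Z)$, generated
by reflections and preserving $(\ ,\ )$, and a non-zero $F\in\C[s]^W$ such that
\begin{equation}\label{hc}
 F\cdot\C[s]^W\subset\cA\subset\C[s]^W .
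\end{equation}
An integral $z(s)$ has order $\deg z$. The Hamiltonian $\sigma(T)$ has $d$
independent polynomial first integrals in involution, whose degrees in $p$ are the
fundamental degrees of $W$.
\end{theorem}

\begin{proof}
\emph{Step 1: the group.} The set $\Gamma=\bigcup_i\Sp x_i$ is finite and contains
the standard basis of $\Z^d$. Hence $\cR=\C[s]$. By Lemma \ref{fatou}(i), $\C(s)$
is the splitting field over $\cC$ of the polynomial
$\prod_i\prod_{k\in\Sp x_i}(t-\omega_k)$. Let $W$ be its Galois group.

The group $W$ permutes the affine functions $\omega_k$, $k\in\Gamma$, so it acts by
affine substitutions of $s$. It fixes $T=\lambda(s)$, so these substitutions have
the form $s\mapsto\gamma\cdot s$ with orthogonal $\gamma$. Since
$\omega_k(\gamma\cdot s)=\omega_{\gamma^{-1}k}(s)$, each $\gamma$ preserves
$\Gamma$, and hence $\Z^d$. Also $\cZ=\C[s]\cap\cC=\C[s]^W$.

An integral is a rational function $z(s)\in\cC$. Its term with $k=0$ in
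\eqref{weyl} is $z(\theta)$, so $z$ is a polynomial. Together with Lemma
\ref{cond} this proves \eqref{hc}. The order of $z(s)$ is $\deg z$ by Lemma
\ref{order}.

\emph{Step 2: reflections.} Let $W'\subset W$ be the subgroup generated by
reflections, and let $z\in\C[s]^{W'}$. We show that $Fz\in\cD$. By \eqref{hc} it
then follows that $z$ is $W$-invariant, and therefore that $W'=W$.

Fix $k$ and an irreducible polynomial $\phi(\theta)$. Let $\cO\subset\C(\theta)$ be
the ring of functions without a pole along $\phi=0$. Consider the points
$\gamma\cdot(\theta+a)\in\cO^d$, where $\gamma\in W$ and $a\in S_k$. Suppose that
$\gamma\cdot(\theta+a)\equiv\gamma'\cdot(\theta+a')$ modulo $\phi$, and put
$\eta=\gamma'^{-1}\gamma$. Then $(\eta-1)\theta$ is constant on a hypersurface. So
$\eta-1$ has rank at most one, and $\eta\in W'$.

Thus the points with $\gamma\in W'$ are distinct modulo $\phi$ from the points with
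$\gamma\notin W'$. By the Chinese remainder theorem there is a polynomial $\chi$ in
$d$ variables, with coefficients in $\cO$, which equals $1$ at the former and $0$
at the latter. Let $W$ act on the variables only, and put
\[
 \Phi=\frac1{\#W'}\sum_{\gamma\in W}(\chi z)\circ\gamma=\sum_jc_jf_j,
 \qquad c_j\in\cO,
\]
where the $f_j$ are $W$-invariant polynomials over $\C$. Then
$\Phi(\theta+a)=z(\theta+a)$ for all $a\in S_k$. By \eqref{coef},
\[
 (Fz)_{[k]}=\sum_jc_j\,(Ff_j)_{[k]} .
\]
Each $Ff_j$ lies in $\cD$, so the right side lies in $b_k\cO$ by \eqref{weyl}.
Since $\phi$ was arbitrary, $(Fz)_{[k]}\in b_k\C[\theta]$.

Now $\deg b_k\ge-|k|/\max w_i$, while $\deg(Fz)_{[k]}$ is bounded by Lemma
\ref{order}. So $(Fz)_{[k]}=0$ when $-|k|$ is large. As $Fz\in\cS^f$, the series is
finite, and $Fz\in\cD$.

\emph{Step 3: classical integrals.} By Chevalley's theorem \cite{C}, $\C[s]^W$ is
freely generated by $d$ polynomials $z_i(s)=I_i(s+\rho)$, where the $I_i$ are
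homogeneous. Put $\zeta_i=\sigma(Fz_i)/\sigma(F)$. For every $j$ the function
$\sigma(F)\zeta_i^{\,j}=\sigma(Fz_i^{\,j})$ is a polynomial. Hence $\zeta_i$ is a
polynomial, of degree $\deg I_i$ in $p$. The $\zeta_i$ Poisson-commute with each
other and with $\sigma(T)$, because $\cA$ is commutative. Give $x_j$ the weight
$w_j$ and $p_j$ the weight $-w_j$. Then $\zeta_i$ equals
$I_i(x_1p_1,\dots,x_dp_d)$ plus terms of negative weight, so the $\zeta_i$ are
algebraically independent.
\end{proof}

\noindent\emph{Comment 3.} The inclusion $\cA\subset\C[s]^W$ is a Harish-Chandra
homomorphism. It is known to be onto for the Sutherland models \cite{H}, and Knop
\cite{Kn} constructed an isomorphism of this kind for actions of reductive groups.
In those settings a root system or a group is given in advance. Here $W$ is
produced from the single operator $T$, as the Galois group of its frequencies.

\section{General considerations}

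For the known models the results can be read from the spectrum. In the
Sutherland model of a root system, the $x_i$ are the orbit sums of the
fundamental weights, complex conjugation permutes them, and $\lambda$ has the
form \eqref{quad}. This gives complete integrability. In the rational Calogero
model of a finite Coxeter group with a harmonic term, the $x_i$ are the basic
invariants, the $w_i$ are their degrees, and $\lambda$ is proportional to $|n|$.
This gives $2d-1$ integrals. The dihedral case contains the
Tremblay--Turbiner--Winternitz model with integer index.

The same count holds for every symmetric non-degenerate operator whose eigenvalue
depends only on the degree of the eigenpolynomial. So the superintegrability of
the Krall--Sheffer operators \cite{HVYZ} persists in all dimensions and all
orders.

Intermediate values of $r$ also occur. Take $m$ harmonic oscillators
$\mathbf r_i$ in a Euclidean space of dimension at least $m$, with frequencies
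$a_i>0$, and restrict to functions of the $d=m(m+1)/2$ products
$\mathbf r_i\cdot\mathbf r_j$. Then $\lambda$ is proportional to
$\sum_{i\le j}(a_i+a_j)n_{ij}$. For rationally independent $a_i$ we have $r=d-m$.
There are exactly $m^2$ independent integrals, and part (iii) of the Main Theorem
applies. For $m=2$ this is the three-body harmonic chain of \cite{TME} in normal
coordinates. There the search was limited to integrals of order at most two, and
superintegrability appeared under relations between masses and spring constants.
In fact at least four independent integrals always exist.

Symmetry cannot be omitted. Consider
\[
 T=\theta_1^2+\tfrac23\theta_1\theta_2+\theta_2^2+\partial_1+\partial_2 .
\]
This operator is exactly-solvable and non-degenerate. Since $\Lambda=0$, the
series $K$ exists without any use of symmetry, and its exponents lie in $-\N^2$.
Put $\alpha=2\theta_1+\frac23\theta_2$. The coefficient of $x_1^{-j}$ in $K$ is
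\[
 c_j=\prod_{i=1}^j\frac{\theta_1-i+1}{i(\alpha-i)} .
\]
An integral $A$ satisfies $AK=Kz(\theta)$ with a polynomial $z$. Comparing the
coefficients of $x_1^{-j}$, we find that
$\bigl(z(\theta_1,\theta_2)-z(\theta_1-j,\theta_2)\bigr)c_j$ is a combination of
$c_0,\dots,c_{j-1}$ with polynomial coefficients. So the bracket vanishes on the
line $\alpha=j$, for every $j\ge1$. Hence $z$ is invariant under the reflection
$(\theta_1,\theta_2)\mapsto(\theta_1-\alpha,\theta_2)$, and likewise with the
indices exchanged. The product of the two reflections is a rotation preserving
$\lambda$. Its trace is $-14/9$, so it has infinite order. Therefore $z$ is a
polynomial in $\lambda$, and the only integrals are the polynomials in $T$.

\medskip
\noindent\textbf{Concluding remarks.}

(I) The Main Theorem gives a geometric obstruction to solvability. If the geodesic
flow of a metric $g$ has fewer than $d$ independent first integrals polynomial in
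the momenta, then no potential, coordinates and gauge factor can bring
$-\Delta_g+V$ to a symmetric operator of the form \eqref{tri}.

(II) Three questions are not settled here. For $r>0$ and $d\ge3$ we obtain more
than $d$ integrals, but do not prove that $d$ of them commute. We do not know
whether one can always take $F=1$ in \eqref{hc}. Finally, the proof does not cover
operators which preserve the flag $(\cP_N)$ with blocks of growing size, such as
the exactly-solvable operators of the second type in \cite[Section 4.1]{T},
because Lemma \ref{local} uses triangularity.

\end{document}
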